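\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\YY{\mathcal{Y}}
\def\OO{\mathcal{O}}
\def\e{\varepsilon}
\def\one{{\bf 1}}
\def\ot{\otimes}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Vertex bialgebras without cocommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 16T10, 17B37}
\keywords{Vertex bialgebra, vertex Hopf algebra, non-degeneracy, Yangian.}

\begin{abstract}
A structure theory is developed for vertex bialgebras which need not be commutative or cocommutative. It is proved that every vertex bialgebra has an identity component, which is a quotient vertex bialgebra without zero divisors. For a vertex Hopf algebra $V$ without zero divisors, it is proved that the translation-finite vectors form the coordinate ring $Z$ of a connected affine group scheme, that $V$ is faithfully flat over $Z$, and that $V$ is non-degenerate relative to $Z$. Consequently, meromorphic tensor products of simple comodules are semisimple. If $Z=\C$, they are simple and the blocks of $V$ form an abelian group. Furthermore, all pointed vertex Hopf algebras are shown to be reduced, and the non-degenerate ones are determined. Finally, the finite dual of the Yangian of any simple Lie algebra is made into a vertex Hopf algebra which satisfies the ordinary locality axiom.
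\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra resembles both an enveloping algebra and a commutative algebra. Accordingly, there are two classical models for a vertex bialgebra. One is the theory of cocommutative Hopf algebras, which rests on the theorems of Milnor--Moore and Cartier--Gabriel--Kostant. The other is the theory of affine group schemes. Its basic theorems in characteristic zero say that a group scheme is reduced (Cartier), that it is faithfully flat over its quotients, and that tensor products of simple representations are semisimple (Chevalley).

Coalgebra structures on chiral algebras were considered by Beilinson and Drinfeld \cite{BD}. Vertex bialgebras were introduced by Li \cite{L3}, and they were used in \cite{JKLT} to deform vertex algebras. Han, Li and Xiao \cite{HLX} followed the first model. They proved that group-like elements commute, that a cocommutative vertex bialgebra is a direct sum $\oplus_gV_g$ of $V_{\one}$-modules, and that $V_{\one}$ is the enveloping vertex algebra of a vertex Lie algebra. Examples which are neither commutative nor cocommutative were constructed by Linshaw and Malikov \cite{LM} and by Zeng \cite{Ze}, and related structures with a spectral $R$-matrix were studied in \cite{La,JKL}. We know of no earlier structure theory for such vertex bialgebras.

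In this paper we follow the second model. Call a vertex algebra \emph{integral} if $Y(u,x)v\ne0$ for all nonzero $u,v$. The first main result (Theorem \ref{main1}) is a Cartier theorem for an arbitrary vertex bialgebra $V$: the quotient $V^\circ$ obtained by localizing at the counit is an integral vertex bialgebra. The second main result (Theorem \ref{main2}) concerns an integral vertex Hopf algebra $V$. The vectors on which the translation operator is locally finite form a commutative Hopf algebra $Z$, the $Z$-module $V$ is faithfully flat, and the vertex operator map induces an injection
\[
\big(V\ot\C((x))\big)\ot_ZV\longrightarrow V((x)).
\]
Thus all linear relations among the series $Y(u,x)v$ come from one ordinary affine group scheme. In particular, $V$ is non-degenerate in the sense of Etingof and Kazhdan \cite{EK} if and only if $Z=\C\one$. The closest earlier results are those of Li \cite{L1,L2}, who proved non-degeneracy for irreducible vertex algebras of countable dimension, and for other vertex algebras by embeddings and filtrations. A vertex bialgebra other than $\C$ is never irreducible, because of the counit.

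These theorems have several consequences. We obtain an analogue of Chevalley's theorem (Corollary \ref{chevalley}). For $Z=\C\one$ we obtain a grading of $V$ by an abelian group of blocks (Corollary \ref{blocks}), which replaces the decomposition of \cite{HLX}. For pointed vertex Hopf algebras no integrality assumption is needed: they are always reduced, and integrality and non-degeneracy can be read off from the group-like and primitive elements (Theorem \ref{pointed}).

Let us indicate the method. We first show that the relations among vertex operators form a vector bundle near the counit. Its base is a commutative local ring of fractions, constructed like Martindale's extended centroid \cite{Ma}. The comultiplication forces the fibers of the annihilating bundle to be cosets $gA_0$ of a fixed finite-dimensional algebra $A_0$. This produces an affine algebraic group, to which the classical theorems apply.

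The theory is not confined to pointed examples. We prove (Theorem \ref{yangian}) that the finite dual of a Yangian, with numerical deformation parameter, is a non-degenerate vertex Hopf algebra. The construction symmetrizes the Drinfeld tensor product of Gautam and Toledano Laredo \cite{GTL} by a bicharacter in the style of Borcherds \cite{Bo}. The idea of twisting a Yangian tensor product into a symmetric one is due to Maillet and Sanchez de Santos \cite{MS} (see also \cite{T}). In the light of this example, our corollaries are general counterparts of two known features of quantum affine algebras: generic irreducibility of tensor products, and the block decomposition of Etingof and Moura \cite{EM}. We do not determine the components other than $V^\circ$ of a general vertex Hopf algebra.

Section 2 fixes notation. Section 3 constructs the ring of fractions. Section 4 contains the two main theorems and their corollaries. Section 5 treats pointed vertex Hopf algebras, and Section 6 treats Yangians.

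Vector spaces and unadorned tensor products are over $\C$. No grading or finiteness condition is imposed on vertex algebras.

\section{Preliminaries}

Here we collect the notions and facts needed later. Our references are \cite{LL} for vertex algebras, \cite{M,Sw} for coalgebras and \cite{W} for group schemes.

Let $U$ be a vertex algebra with translation operator $\D$. A subspace of $U^m$ is called \emph{stable} if it is preserved by $\D$ and by all $u_n$. Thus the stable subspaces of $U$ are its ideals.

\begin{lemm}\label{basic}
Let $W$ be a $U$-module and let $w_1,\dots,w_m\in W$.

(1) For $r_k,s_k\in U$, we have $\sum_kY(Y(r_k,x_0)s_k,y)w_k=0$ if and only if $\sum_kY(r_k,x)Y(s_k,y)w_k=0$.

(2) The space $\{s\in U^m\mid\sum_kY(s^k,x)w_k=0\}$ is stable.

(3) For $u\in U$, the space $\{w\in W\mid Y(u,x)w=0\}$ is a submodule.
\end{lemm}

\begin{proof}
Assertion (1) follows from weak associativity, as powers of $x_0+y$ can be cancelled in $W((y))((x_0))$ and in $W((x_0))((y))$. Together with $Y(\D u,x)=\frac{d}{dx}Y(u,x)$, it gives (2). Assertion (3) follows in the same way from weak commutativity.
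\end{proof}

\begin{defi}
A nonzero vertex algebra $U$ is \emph{integral} if $Y(u,x)v\ne0$ for all $u,v\neq0$, and \emph{reduced} if $Y(u,x)u\ne0$ for all $u\neq0$. It is \emph{non-degenerate} \cite{EK} if for every $n$ the map
\[
u_1\ot\cdots\ot u_n\ot f\mapsto f\,Y(u_1,x_1)\cdots Y(u_n,x_n)\one
\]
is injective on $U^{\ot n}\ot\C((x_1))\cdots((x_n))$. We set
\[
Z(U)=\{z\in U\mid\dim\C[\D]z<\infty\}.
\]
\end{defi}

View $K=\C((t))$ as a vertex algebra with $Y(f,x)g=f(t+x)g(t)$, and set $U_K=U\ot K$. The operators $r_n$ on $U_K$ are $K$-linear. The space $U$ is a $U_K$-module, on which $u\ot f$ acts as $f(x)Y(u,x)$. We write $r(x)$ for the action of $r\in U_K$ on $U$, and $Y(r,x)$ for its action on $U_K$. By the creation property, $r(x)\one=0$ implies $r=0$. Define
\[
\mu:U_K\ot_KU_K=U_K\ot U\to U((x)),\qquad r\ot v\mapsto r(x)v.
\]
This map is $K$-linear, with $t$ acting on $U((x))$ as $x$. The elements of $\ker\mu$ are called the \emph{relations} of $U$. Let a bar denote the substitution $t\mapsto-t$. By skew-symmetry,
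\begin{equation}\label{skew}
\textstyle\sum r_k\ot s_k\text{ is a relation}\iff\sum\bar s_k\ot\bar r_k\text{ is a relation.}
\end{equation}
The natural map $U((x))\ot_KU'((x))\to(U\ot U')((x))$ is injective, as one sees by applying linear functionals on $U$. Hence
\begin{equation}\label{tensor}
\ker\mu_{U\ot U'}=\ker(\mu_U\ot_K\mu_{U'}).
\end{equation}

\begin{lemm}\label{torsion}
(1) $U$ is non-degenerate if and only if $\mu$ is injective.

(2) $Z(U)$ is a central subalgebra. The map $z\mapsto\tilde z=e^{-t\D}z$ is an algebra isomorphism from $Z(U)$ onto $\{r\in U_K\mid\D r=0\}$, and $\tilde z(x)=z_{-1}$.
\end{lemm}

\begin{proof}
(1) A relation $\sum f_k(x)Y(u_k,x)v_k=0$ gives
\[
\textstyle\sum f_k(x_1-x_2)Y(u_k,x_1)Y(v_k,x_2)\one=0.
\]
Conversely, take an element of the kernel of the $n$th map. Each coefficient in $x_2,\dots,x_n$ gives a relation. If $\mu$ is injective, we may therefore remove $Y(u_1,x_1)$ and use induction.

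(2) If $p(\D)z=0$ with $p\ne0$, then $p(d/dx)Y(z,x)v=0$, so $Y(z,x)v$ has no pole. The solutions of $(\D+d/dt)r=0$ in $U((t))$ are the series $e^{-t\D}z$, and such a series lies in $U_K$ exactly when $z\in Z(U)$. The remaining assertions follow from $Y(z,x)=(e^{x\D}z)_{-1}$.
\end{proof}

We let $z\in Z(U)$ act on $U$ by $z_{-1}$ and on $U_K$ by $\tilde z_{-1}$. Then $\mu$ factors through $U_K\ot_{Z(U)}U$.

A \emph{vertex bialgebra} is a vertex algebra $V$ with a coalgebra structure for which $\Delta$ and $\e$ are vertex algebra morphisms. We write $G(V)$ and $P(V)$ for its sets of group-like and primitive elements, and we extend $\Delta$ and $\e$ to $V_K$ by $K$-linearity.

\begin{defi}
A \emph{vertex Hopf algebra} is a vertex bialgebra in which every nonzero subcoalgebra generates the unit ideal.
\end{defi}

Commutative differential Hopf algebras have this property, by the antipode identity. For pointed $V$ it means that $G(V)$ is a group (Proposition \ref{char}), which is the definition suggested in \cite[Remark 4.4]{HLX}.

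We shall use the following classical results.

\begin{theo}\label{classical}
Over a field of characteristic zero, the following hold.

(1) A commutative Hopf algebra is reduced. It is a domain if it has no idempotents other than $0$ and $1$ \cite{W}.

(2) A quotient bialgebra of a commutative Hopf algebra is a Hopf algebra \cite{N}.

(3) If $M$ is a module over a commutative Hopf algebra $H$, then $M\ot H$ is free for the diagonal action \cite{Sw}.

(4) The tensor product of two finite-dimensional semisimple representations of a group is semisimple \cite{Ch}.
\end{theo}

\section{Regular vertex algebras and their multipliers}

This section uses no comultiplication. We fix a vertex algebra $U$ with a morphism $\e:U\to\C$, set $R=U_K$, and construct a ring of fractions at $\e$.

\begin{defi}
We call $U$ \emph{regular} (at $\e$) if $r(x)v\ne0$ whenever $0\ne v\in U$, $r\in R$ and $\e(r)\ne0$. An ideal $I$ of $R$ is \emph{large} if $\e(I)\ne0$.
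\end{defi}

This use of the word ``regular'' is unrelated to complete reducibility of modules. A large ideal contains an element $a$ with $\e(a)=1$. If $I$ and $I'$ are large, then $I\cdot I'={\rm span}\{a_nb\mid a\in I,\ b\in I',\ n\in\Z\}$ is a large ideal contained in $I\cap I'$.

\begin{lemm}\label{nakayama}
(1) If $S\subset R^m$ is stable, then $\e(S)=B\ot K$ for a subspace $B\subset\C^m$. If $B=\C^m$, then $S\supset I^{\oplus m}$ for a large ideal $I$.

(2) If $U$ is integral, then it is regular.
\end{lemm}

\begin{proof}
For $s,s'$ in a stable space $S$, the coefficients of
\begin{equation}\label{elim}
Y(s^1,x)s'-e^{x\D}Y(s'^{\,1},-x)s
\end{equation}
lie in $S$. Their first coordinates vanish by skew-symmetry.

(1) The $K$-space $\e(S)$ is closed under $d/dt$, so its reduced echelon basis is constant. Suppose $B=\C^m$. Choose $s$ and $s'$ so that $\e(s)$ and $\e(s')$ are the first and the $k$th standard vectors, $k>1$. Then $\e$ sends the constant term of \eqref{elim} to the $k$th standard vector. By induction $S$ contains some $(0,\dots,0,r)$ with $\e(r)=1$. The same holds for every coordinate, and we intersect the resulting ideals.

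(2) Suppose that $r=\sum_{k=1}^ma_k\ot\bar g_k$ kills $v\ne0$, where $a_m\ne0$ and the $g_k$ are linearly independent. By \eqref{skew}, the stable space $S=\{s\mid\sum s^k(x)a_k=0\}$ contains $s=(v\ot g_k)_k$. We may rescale $s$ so that $g_1=1$. For $s'=s$, the $k$th coordinate of \eqref{elim} is $Y(v,x)v\ot(g_k(t)-g_k(t+x))$. Hence $(v'\ot g_k')_k\in S$, where $v'\ne0$ is the lowest coefficient of $Y(v,x)v$. Here $g_1'=0$ and $g_2',\dots,g_m'$ are independent. Repeating this step, we find $v''\ne0$ with $Y(v'',x)a_m=0$, a contradiction.
\end{proof}

For the rest of this section $U$ is regular. Lemma \ref{basic}(1), applied to $\one\in U$, shows that
\begin{equation}\label{regR}
Y(r,x)s\ne0\quad\text{for }r,s\in R\text{ with }\e(r)\ne0,\ s\ne0.
\end{equation}

\begin{lemm}\label{matrix}
Let $T=(T_{ji})$ be a square matrix over $R$ with $\e(T)$ invertible. If $s^i\in R$ and $\sum_is^i\ot T_{ji}$ is a relation for every $j$, then all $s^i$ are zero. In particular, if $r\ot s$ is a relation and one factor is not in $\ker\e$, then the other factor is zero.
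\end{lemm}

\begin{proof}
Write $s^i=\sum_{k=1}^mw_k\ot f_{ik}$, where the columns of $(f_{ik})$ are independent over $\C$. Set $u_{jk}=\overline{\sum_iT_{ji}f_{ik}}$. By \eqref{skew}, the rows of $(u_{jk})$ lie in $S=\{u\in R^m\mid\sum u^k(x)w_k=0\}$. The columns of $(\e(u_{jk}))$ are independent over $\C$, so no nonzero constant functional kills $\e(S)$. By Lemma \ref{nakayama}(1), a large ideal kills every $w_k$. Thus $w_k=0$. The last assertion is the $1\times1$ case together with \eqref{skew}.
\end{proof}

A \emph{multiplier} is a linear map $c:I\to R$, with $I$ large, which commutes with $\D$ and with all $r_n$. By skew-symmetry,
\begin{equation}\label{mult}
Y(c(a),x)b=c(Y(a,x)b)=Y(a,x)c(b)\quad\text{for }a,b\in I.
\end{equation}
Note that $c(I\cdot I')\subset I'$ for every ideal $I'$. Let $\CC$ be the set of multipliers, where two are identified if they agree on a large ideal. Under composition $\CC$ is an algebra, and it is commutative by \eqref{mult}.

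Applying $\e$ to \eqref{mult}, we get $\e(c(a))=\e(c)\e(a)$ for a constant $\e(c)\in\C$. If $\e(c)\ne0$, then $c$ is injective by \eqref{regR} and \eqref{mult}, and $c(I)$ is large. So $c$ is invertible. Therefore $\CC$ is a local ring with residue map $\e$.

View $R\ot\CC$ as a vertex algebra, with $\D=0$ on $\CC$. Consider the elements $\sum r_k\ot c_k$ such that $\sum Y(r_k,x)c_k(a)=0$ for all $a$ in some large ideal. They form an ideal by Lemma \ref{basic}(2). Denote the quotient by $\hat R$. Then $R$ and $\CC$ embed in $\hat R$, the map $\e$ extends to $\hat R$, and $ca=c(a)$ whenever $c(a)$ is defined. From the definition and skew-symmetry we obtain:
\begin{equation}\label{clear}
\text{if $0\ne w\in\hat R$ and $I$ is large, then $0\ne Y(a,x)w\in I((x))$ for some $a\in I$.}
\end{equation}
If $\e(w)\ne0$, we can take $\e(a)=1$ here. The algebra $\CC_K=\CC\ot K$ acts on $\hat R$ and commutes with all $r_n$.

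\begin{lemm}\label{krull}
(1) Suppose $\lambda w=0$ with $\lambda\in\CC_K$ and $w\in\hat R$. If $\e(\lambda)\ne0$, then $w=0$. If $\e(w)\ne0$, then $\lambda=0$.

(2) An element $\lambda\in\CC^{\ot n}\ot K$ with $\e(\lambda)\ne0$ acts injectively on the $n$th tensor power of $\hat R$ over $K$.
\end{lemm}

\begin{proof}
(1) Write $\lambda=\sum c_kf_k$ with the $f_k$ independent and all $c_k$ defined on $I$. By \eqref{clear} we may assume $w\in I$. For $a\in I$, \eqref{mult} and Lemma \ref{basic}(1) give
\[
\textstyle\sum_kf_k(x)\,w(x)\,c_k(a)(y)\one=(\lambda w)(x)\,a(y)\one=0.
\]
So $w\ot s$ is a relation for every coefficient $s$ of the series $\sum_kc_k(a)(y)\one\ot f_k$ in $y$. If $\e(a)=1$, the constant coefficient satisfies $\e(s)=\e(\lambda)$. Thus $\e(\lambda)\ne0$ forces $w=0$ by Lemma \ref{matrix}. If $\e(w)\neq0$, the same lemma shows that every $s$ vanishes. Then $c_k(a)=0$ for all $a$ and $k$.

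(2) We may replace $\CC_K$ by a finitely generated $K$-subalgebra, with augmentation ideal $\mathfrak m$, and $\hat R$ by a finitely generated submodule $M$. By (1) and Krull's intersection theorem, $\bigcap_k\mathfrak m^kM=0$. So a nonzero tensor has nonzero image in the $n$th tensor power of some $M/\mathfrak m^kM$. On that module $\lambda$ is invertible.
\end{proof}

\section{Structure of general vertex bialgebras}

We now prove the main results, Theorems \ref{main1} and \ref{main2}. Throughout, $V$ is a vertex bialgebra, and comodules are finite-dimensional right comodules.

We start with characters. For comodules $M$ and $N$, let $\varphi\in V^*$ act on $M\ot N\ot\C((x))$ by
\[
m\ot n\mapsto\textstyle\sum m_{(0)}\ot n_{(0)}\ot\varphi\big(Y(m_{(1)},x)n_{(1)}\big).
\]
As $\Delta$ and $\e$ are morphisms, this defines a module $M\ot_xN$ over $V^*\ot\C((x))$, which we call the \emph{meromorphic tensor product}. The \emph{character} $\chi_M\in V$ is the trace of the coefficient matrix of $M$. The one-dimensional case of the first assertion below is \cite[Proposition 4.1]{HLX}.

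\begin{prop}\label{char}
The series $Y(\chi_M,x)\chi_N$ has no pole, and its constant term $\chi_M\chi_N$ is the character of a comodule. Furthermore, $V$ is a vertex Hopf algebra if and only if for every simple $M$ there is a simple $N$ such that the trivial comodule occurs in $\chi_M\chi_N$.
\end{prop}

\begin{proof}
The operators $\varphi\in V^*$ have poles of uniformly bounded order, so they preserve a $\C[[x]]$-lattice $\LL$. Hence the trace $\varphi(Y(\chi_M,x)\chi_N)$ has no pole, and its constant term is the trace of $\varphi$ on $\LL/x\LL$.

The matrix coefficients of the modules $x^{-k}\LL/x^k\LL$, $k\ge1$, span the same space as the vectors $a_nb$, where $a$ and $b$ are coefficients of $M$ and $N$. So these modules are comodules, and their composition factors are those of $\LL/x\LL$. As $N$ varies, the vectors $a_nb$ span the ideal generated by the coefficients of $M$. Finally, a sum of subcoalgebras contains $\one$ only if one of them does.
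\end{proof}

\begin{defi}
Let $\mathfrak p$ be the intersection of all ideals $I\subset\ker\e$ such that $V/I$ is regular. The regular vertex algebra $V^\circ=V/\mathfrak p$ is called the \emph{identity component} of $V$.
\end{defi}

If $V$ is the coordinate ring of an algebraic monoid and $\D=0$, then $V^\circ$ is the image of $V$ in the local ring at the identity.

We apply Section 3 to $U=V^\circ$. Fix a nonzero finite-dimensional subcoalgebra $C\subset V$ and let $A=C^*$ be the dual algebra. Let $S\subset R\ot C$ be the image of the space of relations of $V$ that lie in $V_K\ot C$. There is a natural pairing $\langle\,,\rangle$ of $A\ot\CC$ with $R\ot C$, with values in $\hat R$.

\begin{prop}\label{bundle}
The annihilator $E\subset A\ot\CC$ of $S$ is a free direct summand, and $A_0=\e(E)$ contains $1$. If $V$ is regular, then $S$ is the annihilator of $E$ in $R\ot C$.
\end{prop}

\begin{proof}
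The space $S$ is stable. By Lemma \ref{nakayama}, $C$ has a basis $a_1,\dots,a_n$ such that $a_1,\dots,a_d$ is a $K$-basis of $\e(S)$. Write $\Delta(a_i)=\sum_ja_j\ot T_{ji}$, so that $\e(T_{ji})=\delta_{ij}$.

Let $s=\sum s^i\ot a_i$ be a relation of $V$ and let $\varphi\in V^*$. Applying $(1\ot\varphi)\Delta$ to $\mu(s)=0$, we obtain the relation
\[
\textstyle\sum_{i,j}\varphi\big(s^i_{(2)}(t)T_{ji}\big)\,s^i_{(1)}\ot a_j.
\]
Its image under $\e$ has $j$th coordinate $\varphi(\sum_is^i(t)T_{ji})$, which must vanish for $j>d$. Hence $\sum_is^i(x)T_{ji}=0$ for $j>d$. By Lemma \ref{matrix}, applied to the image in $V^\circ$ of $(T_{ji})_{i,j>d}$, an element of $S$ is determined by its first $d$ coordinates.

By Lemma \ref{nakayama}, the projection of $S$ to $R^d$ contains $I^{\oplus d}$ for a large ideal $I$. Inverting the projection gives multipliers $c_{ij}:I\to R$ such that
\begin{equation}\label{gens}
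\textstyle a\ot a_i+\sum_{j>d}c_{ij}(a)\ot a_j\in S\quad\text{for }a\in I,\ i\le d.
\end{equation}
Set $e_j=a_j^*-\sum_{i\le d}c_{ij}a_i^*$ for $j>d$. Let $s\in R\ot C$. For $a\in I$ and $m\in\Z$, the coordinates of $a_ms$ lie in $I$. So $a_ms\in S$ if and only if $a_m\langle e_j,s\rangle=0$ for all $j$. With \eqref{clear}, this shows that $e_j\in E$. By \eqref{gens}, the $e_j$ form a basis of $E$.

Thus $A_0$ has dimension $n-d$, and so it is the whole annihilator of $\e(S)$. Applying $\e$ to $\mu(s)=0$ gives $1\in A_0$.

Finally, let $V$ be regular and $\langle E,s\rangle=0$. Then $a_ms\in S$ for all $a\in I$ and $m\in\Z$. By Lemma \ref{basic}(1), $I$ kills the coefficients of $\mu(s)$. Hence $\mu(s)=0$.
\end{proof}

\begin{coro}\label{coideal}
The ideal $\mathfrak p$ is a coideal. If $V$ is regular, then so is $V\ot V$.
\end{coro}

\begin{proof}
Suppose that $b(x)v=0$, where $v\in V^{\ot n}$, $b\in(V^{\ot n})_K$ and $\e(b)\ne0$. We claim that $v$ vanishes in $(V^\circ)^{\ot n}$. Choose $C$ with $b\in(C^{\ot n})_K$, and choose $g\in E$ with $\e(g)=1$. By \eqref{skew}, $v\ot\bar b$ is a relation. By \eqref{tensor}, $\lambda=\langle g^{\ot n},\bar b\rangle$ kills the image of $v$ in the $n$th tensor power of $\hat R$. As $\e(\lambda)=\e(\bar b)\ne0$, Lemma \ref{krull}(2) proves the claim. The case $n=2$ gives the second assertion.

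Let $\mathfrak c\subset\mathfrak p$ be the intersection of the kernels of the iterated comultiplications $V\to(V^\circ)^{\ot n}$. It is an ideal. It is also a coideal, being the annihilator of the subalgebra of $V^*$ generated by $(V^\circ)^*$. The claim, applied to the vertex bialgebra $V/\mathfrak c$, shows that $V/\mathfrak c$ is regular. Hence $\mathfrak p=\mathfrak c$.
\end{proof}

Next we construct an algebraic group. Set $Q=\hat R\ot_K\hat R$.

\begin{prop}\label{group}
Assume that $V$ is regular. Then $A_0$ is a subalgebra of $A$. Let $\mathcal N\subset A^\times$ be its normalizer. There are a closed connected subgroup $G$ of the affine algebraic group $\Gamma=\mathcal N/A_0^\times$ and an embedding $H=\OO(G)\subset\CC$ with the following properties.

(1) Let $E_H\subset A\ot H$ be the module of sections of the vector bundle on $G$ with fibers $gA_0$. Then $E_H$ generates the $\CC$-module $E$.

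(2) The comultiplications of $R$ and $H$ combine to a morphism $\Delta$ from the subalgebra $RH\subset\hat R$ to $Q$, and $(1\ot\e)\Delta=1$.

(3) $RH$ is torsion-free over the domain $H_K=H\ot K$.
\end{prop}

\begin{proof}
For $e,e'\in A\ot\CC$, let $e^{(1)}e'^{(2)}\in A\ot\CC\ot\CC$ denote their product in $A$, with coefficients placed in the indicated factors. If $s\in S$, then $(\Delta\ot\Delta)s$ is a relation of $V\ot V$. So \eqref{tensor} gives
\begin{equation}\label{product}
\langle e^{(1)}e'^{(2)},(\Delta\ot1)s\rangle=0\ \text{ in }Q\quad\text{for }e,e'\in E,\ s\in S.
\end{equation}
Applying $\e$ to either factor of $Q$, we get $EA_0\subset E$ and $A_0E\subset E$. Hence $A_0$ is a subalgebra. Choose $g\in E$ with $\e(g)=1$. As $\CC$ is local, $g$ is invertible, and Nakayama's lemma gives
\[
E=g(A_0\ot\CC)=(A_0\ot\CC)g.
\]
Thus $g\in\mathcal N(\CC)$, and $g$ defines a homomorphism $\kappa:\OO(\Gamma)\to\CC$. The point $g^{(1)}g^{(2)}$ defines $\kappa_2=(\kappa\ot\kappa)\Delta$. We claim that for every $f\in\OO(\Gamma)$,
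\begin{equation}\label{claim}
\Delta(\kappa(f)a)=\kappa_2(f)\Delta(a)\quad\text{for all $a$ in some large ideal.}
\end{equation}

By Lemma \ref{krull}(2), we may check this after localizing $\CC\ot\CC$ and $Q$ at $\ker(\e\ot\e)$. Then $\kappa$ and $\kappa_2$ extend to the local ring $\OO_1$ of $\Gamma$ at the identity. The elements $f\in\OO_1$ that satisfy \eqref{claim} form a subalgebra. This subalgebra contains the inverse of each of its elements $f$ that is a unit of $\OO_1$, because $\kappa(f)$ then maps large ideals onto large ideals.

The map $hA_0^\times\mapsto hA_0$ identifies $\Gamma$ with an orbit in a Grassmannian of $A$, which is a locally closed subvariety. Let $u_{ij}$ be the coordinates on the chart of subspaces with a basis $a_j^*-\sum_{i\le d}u_{ij}a_i^*$, $j>d$. Then $\OO_1$ is a localization of the algebra generated by the $u_{ij}$, and $\kappa(u_{ij})=c_{ij}$. By \eqref{product}, the module $g^{(1)}g^{(2)}A_0$ annihilates the image of \eqref{gens} under $\Delta\ot1$. This says exactly that $\Delta(c_{ij}(a))=\kappa_2(u_{ij})\Delta(a)$. The claim follows.

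Now suppose that $\sum r_k\kappa(f_k)=0$ in $\hat R$, and set $q=\sum\Delta(r_k)\kappa_2(f_k)$. By \eqref{claim} and skew-symmetry, $Y(\Delta(a),x)q=0$ for some $a$ with $\e(a)=1$. If $q\ne0$, apply \eqref{clear} to the two factors of $Q$ in turn and use Lemma \ref{basic}(3). We obtain a nonzero element of $(V\ot V)_K$ killed by $Y(\Delta(a),x)$. This contradicts \eqref{regR}, since $V\ot V$ is regular. Hence $q=0$.

By Lemma \ref{krull}(1), $\CC\ot\CC$ embeds in $Q$. So the previous paragraph shows that $\ker\kappa$ is a coideal. The image $H$ of $\kappa$ lies in a local ring and therefore has no nontrivial idempotents. By Theorem \ref{classical}, $H$ is a domain and is the coordinate ring of a closed connected subgroup $G\subset\Gamma$. This proves (1) and (2).

Let $T$ be the $H_K$-torsion submodule of $RH$. By Lemma \ref{krull}(1), $\e(T)=0$. Finitely generated submodules of $RH/T$ embed in free modules. So $RH\ot_K(RH/T)$ is torsion-free for the diagonal action, by Theorem \ref{classical}(3). Hence $\Delta(w)$ vanishes in this module for every $w\in T$. Applying $1\ot\e$, we get $w=0$.
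\end{proof}

We can now prove the analogue of Cartier's theorem.

\begin{theo}\label{main1}
For every vertex bialgebra $V$, the identity component $V^\circ$ is an integral vertex bialgebra. The ideal $\mathfrak p$ is the smallest ideal in $\ker\e$ with integral quotient. In particular, a vertex bialgebra is integral if and only if it is regular.
\end{theo}

\begin{proof}
By Corollary \ref{coideal} and Lemma \ref{nakayama}(2), it remains to show that a regular $V$ is integral. Let $Y(u,x)v=0$ with $u\ne0$, and choose $C\ni v$. Then $u\ot v\in S$, so $\langle e,v\rangle u=0$ for all $e\in E_H$. Proposition \ref{group}(3) gives $\langle e,v\rangle=0$. Hence $\one\ot v\in S$, which means that $v=0$.
\end{proof}

For a vertex Hopf algebra, the fractions in $H$ turn out to have no denominators.

\begin{theo}\label{main2}
Let $V$ be an integral vertex Hopf algebra and let $Z=Z(V)$.

(1) $Z$ is a central subbialgebra, and it is the coordinate Hopf algebra of a connected affine group scheme.

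(2) $V$ is a faithfully flat $Z$-module.

(3) The map $\mu:V_K\ot_ZV\to V((x))$ is injective.

In particular, $V$ is non-degenerate if and only if $Z=\C\one$.
\end{theo}

\begin{proof}
Take $C$ containing $\one$, and let $H$ be as above. We first show that $H\subset R$. For a finite-dimensional subcoalgebra $F\subset H$, consider the large ideal $I=\{a\in R\mid Fa\subset R\}$. Let $\sigma$ be the antipode of $H$. For $a\in I$ and $f\in F$,
\[
\textstyle(f\ot1)\Delta(a)=\sum(1\ot\sigma f_{(2)})\Delta(f_{(1)}a)\in R\ot_K\hat R.
\]
Thus $\Delta(I)\subset I\ot_KR$. Likewise $\Delta(I)\subset R\ot_KI$. So $I$ is a nonzero $K$-subcoalgebra of $V_K$. Since $\C$ is algebraically closed, the simple $K$-subcoalgebras of $V_K$ are obtained from those of $V$ by extension of scalars. Hence the ideal $I\cap V$ contains a nonzero subcoalgebra, and $\one\in I$.

Therefore $H\subset R$. By Lemma \ref{torsion}(2) we may regard $H$ as a subalgebra of $Z$. As $E_H$ is a direct summand of $A\ot H$, Proposition \ref{bundle} shows that $S$ is spanned by the products $rs$, where $r\in R$ and $s$ lies in the annihilator $E_H^\perp\subset H\ot C$. Such an element $s=\sum\tilde z_i\ot a_i$ is a relation, so $\sum z_ia_i=0$ in $V$. Hence $S$ maps to zero in $V_K\ot_ZV$. Since $V$ is the union of the subcoalgebras $C$, this proves (3).

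The same description of $S$ identifies the kernel of $Z\ot C\to V$, and gives
\begin{equation}\label{projective}
ZC\simeq Z\ot_HE_H^*.
\end{equation}
Evaluation at $\one$ is an algebra homomorphism $A\to\C$, so it vanishes on no fiber $gA_0$. Hence there is $e\in E_H$ with $\langle e,\one\rangle=1$. Thus $V$ is a directed union of projective $Z$-modules, each having $Z\one$ as a direct summand. This proves (2).

If $z\in Z\cap C$, then $\one\ot z-\tilde z\ot\one\in S$, and so $\tilde z=\langle e,z\rangle\in H$. Thus every finite subset of $Z$ lies in one of the Hopf domains $H$. Setting $t=0$ in Proposition \ref{group}(2), we see that $H$ is a subbialgebra of $V$. This proves (1).

The relation $\one\ot z-\tilde z\ot\one$ is nonzero for $z\notin\C\one$. So the last assertion follows from (3) and Lemma \ref{torsion}(1).
\end{proof}

\begin{coro}\label{chevalley}
Let $M$ and $N$ be simple comodules over an integral vertex Hopf algebra $V$. Then $M\ot_xN$ is semisimple. If $Z(V)=\C\one$, it is absolutely simple.
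\end{coro}

\begin{proof}
Let $C$ contain $\one$ and the coefficients of $M$ and $N$. The image $B$ of $V^*\ot K$ in $(A\ot A)_K$ is the annihilator of the relations in $(C\ot C)_K$. If $Z=\C\one$, then $B=(A\ot A)_K$, and the second assertion follows.

In general, there are two Hopf algebra embeddings $H_K\to Z_K$, given by $\iota_1(\tilde z)=z$ and $\iota_2(\tilde z)=\tilde z$. By Proposition \ref{bundle} and \eqref{projective}, an element of $(C\ot C)_K$ is a relation if and only if it is annihilated by $\iota_1(E_H)\ot\iota_2(E_H)$. The images of $\iota_1$ and $\iota_2$ generate the coordinate ring of a closed subgroup of $(G\times G)_K$ that projects onto both factors. Let $\mathbb G$ be the group of $\bar K$-points of its preimage in $\mathcal N\times\mathcal N$, where $\bar K$ is an algebraic closure of $K$. Then $\mathbb G$ spans $B\ot_K\bar K$.

Each projection of $\mathbb G$ spans $A\ot\bar K$, because $E_H$ annihilates no nonzero element of $C$. So $M\ot\bar K$ and $N\ot\bar K$ are simple $\mathbb G$-modules. Now apply Theorem \ref{classical}(4), and note that semisimplicity descends from $\bar K$ to $K$.
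\end{proof}

Every coalgebra is uniquely a direct sum of indecomposable subcoalgebras, called its \emph{blocks}. Each block is a directed union of finite-dimensional indecomposable subcoalgebras. In the cocommutative case the blocks are the components $V_g$ of \cite[Theorem 4.13]{HLX}.

\begin{coro}\label{blocks}
Let $V$ be an integral vertex Hopf algebra with $Z(V)=\C\one$, and let $V=\bigoplus_{\beta\in\mathcal B}V_\beta$ be its block decomposition. Then $\mathcal B$ has an abelian group structure such that $Y(V_\beta,x)V_\gamma\subset V_{\beta\gamma}((x))$.
\end{coro}

\begin{proof}
Let $C\subset V_\beta$ and $C'\subset V_\gamma$ be finite-dimensional and indecomposable. By non-degeneracy, $V^*\ot K$ maps onto the algebra $(C^*\ot C'^*)_K$, whose center is local. So each central idempotent of $V^*$ maps to $0$ or $1$. The projections onto the blocks are given by central idempotents. Hence the coefficients of $Y(C,x)C'$ lie in a single block $V_{\beta\gamma}$, which depends only on $\beta$ and $\gamma$.

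The block containing $\one$ is an identity for this product. Weak commutativity and integrality give $\beta(\gamma\delta)=\gamma(\beta\delta)$, so the product is commutative and associative. The ideal generated by $V_\beta$ lies in $\sum_\gamma V_{\beta\gamma}$ and contains $\one$. Hence $\beta$ is invertible.
\end{proof}

\section{Pointed vertex Hopf algebras}

In this section we show that integrality can be tested on the subalgebra generated by the coradical, and we apply this to pointed vertex Hopf algebras. The first step adapts McCoy's argument on zero divisors in polynomial rings \cite{Mc}.

\begin{lemm}\label{mccoy}
Let $V$ be an integral vertex bialgebra and $W$ a vertex algebra. If $b\in W_K\ot_KV_K$ kills a nonzero vector of $W\ot V$, then some nonzero vector of $W$ is killed by all left tensor factors of $b$. In particular, if $W$ is integral, then so is $W\ot V$.
\end{lemm}

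\begin{proof}
Choose $w=\sum_{l=1}^mw_l\ot a_l\ne0$ killed by $b$, with $m$ minimal. Let $\mathfrak a\subset W_K$ be the common annihilator of the $w_l$, and suppose that $b\notin\mathfrak a\ot_KV_K$. Modulo this subspace, write $b=\sum r_k\ot u_k$, where $u_1\ne0$ and the $r_k$ are $K$-independent modulo $\mathfrak a$.

Apply Proposition \ref{group} to a subcoalgebra containing the $a_l$. Choose $e\in E_H$ with $\langle e,a_1\rangle\ne0$. By torsion-freeness, there is an $H_K$-linear map $\lambda:\sum H_Ku_k\to H_K$ with $\lambda(u_1)\ne0$. Evaluate $\langle e,a_l\rangle$ and $\lambda(u_k)$ at a general point of $G$. We obtain $\varphi_l\in\C$ and $\psi_k\in K$ with $\varphi_1\psi_1\ne0$, such that $\sum f_{kl}\psi_k\varphi_l=0$ for every relation $\sum f_{kl}u_k\ot a_l$.

Applying linear functionals on $W$ to $b(x)w=0$, we deduce that $r=\sum\psi_kr_k$ kills $\sum\varphi_lw_l\ne0$. As $r\notin\mathfrak a$, some coefficient of $(r(x)\ot1)w$ is nonzero. It is shorter than $w$, and it is killed by $b$ by Lemma \ref{basic}(3). This is a contradiction.
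\end{proof}

\begin{theo}\label{coradical}
Let $V$ be a vertex bialgebra and let $U$ be the vertex subbialgebra generated by its coradical. If $U$ is an integral vertex Hopf algebra, then so is $V$.
\end{theo}

\begin{proof}
The Hopf property is clear. Let $F_n$ be the kernel of the iterated comultiplication $V\to(V/U)^{\ot(n+1)}$. This is an exhaustive coalgebra filtration with $F_0=U$ \cite[Chapter IX]{Sw}. An iterated coproduct of $u\in F_m$ is a sum of tensors with at most $m$ factors outside $U$. It follows that $u_kv\in F_{m+n}$ for $v\in F_n$. So $W={\rm gr}\,V$ is a graded vertex bialgebra, with a projection $\pi:W\to U$. If $W$ is integral, then so is $V$. By Theorem \ref{main1}, it suffices to show that $W$ is regular.

Suppose that it is not. Taking lowest components, we find a nonzero $r\in U_K$ that kills a nonzero $v\in W$. Apply the injective morphism
\[
(\pi\ot1\ot\pi)(\Delta\ot1)\Delta:W\to U\ot W\ot U.
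\]
By Lemma \ref{mccoy}, $U\ot U$ is integral. The same lemma then gives a nonzero $v'\in W$ killed by the $K$-subcoalgebra of $U_K$ generated by $r$. So the annihilator of $v'$ in $U$ contains a nonzero subcoalgebra, and hence contains $\one$. This is absurd.
\end{proof}

\begin{theo}\label{pointed}
Let $V$ be a pointed vertex bialgebra such that $G(V)$ is a group.

(1) $V$ is integral if and only if $G(V)$ is torsion-free.

(2) $V$ is reduced.

(3) $V$ is non-degenerate if and only if $P(V)$ is a torsion-free $\C[\D]$-module and $\D g\ne0$ for every group-like $g\ne\one$.
\end{theo}

\begin{proof}
By \cite[Lemma 4.5, Corollary 4.25]{HLX}, the subalgebra $U$ generated by $G(V)$ is commutative, and as an algebra it is a polynomial ring over $\C[G(V)]$. If $g^n=\one$, differentiation gives $\D g=0$. So for a finite subgroup $F\subset G(V)$, the primitive idempotents $e_\gamma$ of $\C[F]$, indexed by the characters $\gamma$ of $F$, are central and are killed by $\D$.

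(1) If $G(V)$ has torsion, these idempotents are zero divisors. Otherwise $U$ is a domain, and Theorem \ref{coradical} applies.

(2) Let $V'$ be the quotient of $V$ by the ideal generated by all $g-\one$ with $g$ of finite order. A vector vanishes in $V'$ exactly when it is killed by the averaging idempotent $e_1$ of some $F$. So $V'$ is pointed, and $G(V')$ is $G(V)$ modulo torsion. By (1), $V'$ is integral.

Suppose $Y(u,x)u=0$, and let $\mathfrak m$ be a maximal ideal of $V$. The simple vertex algebra $V/\mathfrak m$ is integral, so $V/\mathfrak m\ot V'$ is integral by Lemma \ref{mccoy}. Let $\rho:V\to V/\mathfrak m\ot V$ be induced by $\Delta$. Then $(1\ot e_1)\rho(u)=0$ for some $F$. Exactly one character $\gamma$ of $F$ satisfies $e_\gamma\equiv\one$ modulo $\mathfrak m$, and for this character $\rho(e_\gamma)=1\ot e_1$. Hence $\rho(e_\gamma u)=0$.

The kernel of $\rho$ is a proper ideal and a right coideal. It contains no group-like element, so it is zero. Thus $e_\gamma u=0$. The annihilator of $u$ therefore lies in no maximal ideal, and $u=0$.

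(3) If $V$ is non-degenerate, then $Z(V)=\C\one$, and both conditions hold. Conversely, the conditions imply that $G(V)$ is torsion-free. By Theorem \ref{main2}, $Z(V)$ is then a pointed Hopf algebra. For $g\in G(Z(V))$, the elements $e^{s\D}g$, $s\in\C$, are group-like and lie in a finite-dimensional space. By linear independence and continuity they coincide. So $\D g=0$ and $g=\one$. Thus $Z(V)$ is a connected coalgebra without nonzero primitive elements, and $Z(V)=\C\one$.
\end{proof}

\section{Vertex Hopf algebras associated to Yangians}

In this section we construct non-degenerate vertex Hopf algebras that are far from pointed.

Let $\mathfrak g$ be a simple Lie algebra with symmetrized Cartan matrix $(b_{ij})_{i,j\in J}$. Fix $\hbar\in\C^\times$ and set $k_{ij}=\hbar b_{ij}/2$. The Yangian $\YY=Y_\hbar(\mathfrak g)$ is generated by the coefficients of series $\xi_i(u)\in1+u^{-1}\YY[[u^{-1}]]$ and $e_i^\pm(u)\in u^{-1}\YY[[u^{-1}]]$, and it has a triangular decomposition $\YY=\YY^-\YY^0\YY^+$. All modules below are finite-dimensional. On a module these series are rational functions of $u$, the $\xi_i(u)$ commute, and for $k=k_{ij}$,
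\begin{equation}\label{Y3}
(u-v\mp k)\xi_j(u)e_i^\pm(v)=\big((u-v\pm k)e_i^\pm(v)\mp2k\,e_i^\pm(u\mp k)\big)\xi_j(u);
\end{equation}
see \cite[Section 2]{GTLW}. We need the following result from \cite[Section 4]{GTL}.

\begin{theo}\label{drinfeld}
For modules $M_1,M_2$ and all but finitely many $x\in\C$, there is an action of $\YY$ on $M_1\ot M_2$, rational in $x$, given by
\begin{align*}
\xi_i(u)&\mapsto\xi_i(u-x)\ot\xi_i(u),\\
e_i^+(u)&\mapsto e_i^+(u-x)\ot1+\textstyle\sum{\rm Res}_v\,(u-v)^{-1}\xi_i(v-x)\ot e_i^+(v),\\
e_i^-(u)&\mapsto\textstyle\sum{\rm Res}_v\,(u-v)^{-1}e_i^-(v-x)\ot\xi_i(v)+1\ot e_i^-(u).
\end{align*}
The residues are taken at the poles of $e_i^+(v)$ and $e_i^-(v-x)$, respectively.
\end{theo}

For $\alpha=(i,a)\in\Omega=J\times\C$ and a power series $g(s)$, define operators on a module by
\[
e_\alpha^\pm[g]={\rm Res}_s\,g(s)e_i^\pm(a+s),\qquad p_\alpha[g]={\rm Res}_s\,g(s)(\xi_i'\xi_i^{-1})(a+s).
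\]
They vanish for almost all $\alpha$ and depend on finitely many coefficients of $g$. On a generalized eigenspace, $\xi_i(u)$ is a scalar rational function times the exponential of a nilpotent one. So $p_\alpha[1]$ is diagonalizable with integer eigenvalues, and $p_\alpha[g]$ is nilpotent if $g(0)=0$. For an invertible series $h(s)$ we can therefore set
\[
h^{p_\alpha}=h(0)^{p_\alpha[1]}\exp p_\alpha[\log(h/h(0))].
\]
We define $h(s_1,s_2)^{p_\alpha\ot p_\beta}$ in the same way.

For $\gamma=(j,b)$, set $c_{\gamma\alpha}=\delta_{b,a-k_{ij}}-\delta_{b,a+k_{ij}}$ and $\ell(\alpha,\gamma)(w)=(w+a-b)^{\delta_{ij}}$. Taking residues in \eqref{Y3} and differentiating in $u$ gives $[p_\gamma[h],e_\alpha^\pm[g]]=\pm c_{\gamma\alpha}e_\alpha^\pm[gh]$. This yields the first identity in
\begin{equation}\label{conj}
h^{p_\gamma}e_\alpha^\pm[g]h^{-p_\gamma}=e_\alpha^\pm[gh^{\pm c_{\gamma\alpha}}],\qquad
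\xi_i(a+w)=\prod_\gamma\ell(\alpha,\gamma)(w-s)^{p_\gamma}.
\end{equation}
The second follows by comparing logarithmic derivatives and values at infinity.

Let $L$ be the free abelian group on $\Omega$. Define $c:L\to L$ by $c\alpha=\sum_\gamma c_{\gamma\alpha}\gamma$, and extend $\ell(\alpha,\cdot)$ multiplicatively to $L$.

\begin{lemm}\label{bichar}
There is a bicharacter $f:L\times L\to\C(w)^\times$ such that
\[
f(c\alpha,\delta)(w)=\ell(\alpha,\delta)(w)\,f(\delta,c\alpha)(-w)\quad\text{for }\alpha\in\Omega,\ \delta\in L.
\]
\end{lemm}

\begin{proof}
Let $q$ act on $L$ as the shift by $\hbar/2$. Then $c$ is a direct sum of copies of the matrix $(q^{-b_{ij}}-q^{b_{ij}})$ over $\Z[q^{\pm1}]$. Since $2|b_{ij}|<b_{ii}+b_{jj}$ for $i\ne j$, the two extreme coefficients of its determinant are $\pm1$. So this matrix is injective, also modulo every prime, and its cokernel is a finitely generated torsion-free abelian group. Hence $L=cL\oplus L'$, and the $c\alpha$ form a basis of $cL$.

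For $\delta\in L'$, set $f(c\alpha,\delta)=\ell(\alpha,\delta)$ and $f(\delta,\cdot)=1$. For $\alpha=(i,a)$ and $\beta=(j,b)$ we have
\[
\ell(\alpha,c\beta)(w)=\frac{w+a-b+k_{ij}}{w+a-b-k_{ij}}=\ell(\beta,c\alpha)(-w)^{-1}.
\]
Order $\Omega$ totally. Let $f(c\alpha,c\beta)$ be $\ell(\alpha,c\beta)$ if $\alpha>\beta$, be $1$ if $\alpha<\beta$, and be $w(w+k_{ii})$ if $\alpha=\beta$. The required identity holds in each case.
\end{proof}

Set $\eta_\alpha^+(w)=\prod_{\delta\in\Omega}f(c\alpha,\delta)(w-s)^{p_\delta}$ and $\eta_\alpha^-(w)=\xi_i(a+w)\eta_\alpha^+(w)^{-1}$. On $M_1\ot\cdots\ot M_n$, consider the operators
\begin{equation}\label{npoint}
\begin{aligned}
\xi_i(u)&=\prod_k\xi_i^{(k)}(u-z_k),\\
e_i^\pm(u)&=\sum_k\sum_{\alpha=(i,a)}e_\alpha^{\pm(k)}\Big[\frac{1}{u-a-z_k-s}\prod_{l\ne k}\eta_\alpha^{\pm(l)}(z_k-z_l+s)\Big],
\end{aligned}
\end{equation}
where superscripts indicate tensor factors. These formulas are symmetric in the pairs $(M_k,z_k)$.

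\begin{theo}\label{yangian}
Let $V\subset\YY^*$ be the coalgebra of matrix coefficients of finite-dimensional $\YY$-modules. For $n=2$ and $(z_1,z_2)=(x,0)$, the formulas \eqref{npoint} define a representation of $\YY$ over $\C((x))$. For matrix coefficients $a$ of $M_1$ and $b$ of $M_2$, let $Y(a,x)b$ be the corresponding matrix coefficient of this representation. Then $V$ is a non-degenerate vertex Hopf algebra, with the counit of $\YY$ as its vacuum vector.
\end{theo}

\begin{proof}
Conjugate the action of Theorem \ref{drinfeld} by
\[
\prod_{\gamma,\delta\in\Omega}f(\gamma,\delta)(x+s_1-s_2)^{p_\gamma\ot p_\delta}.
\]
By \eqref{conj} and Lemma \ref{bichar}, this multiplies the argument of $e_\alpha^{\pm(1)}$ by $\eta_\alpha^{+(2)}(x+s)^{\pm1}$, and the argument of $e_\alpha^{\pm(2)}$ by $\eta_\alpha^{-(1)}(s-x)^{\mp1}$. The result is \eqref{npoint}. The formulas are natural in $M_1$ and $M_2$, so $Y(a,x)b$ is well defined.

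For any $n$, the coefficients of $\xi_i(u)$ in \eqref{npoint} are polynomial in the $z_k$. Those of $e_i^\pm(u)$ become power series after multiplication by a fixed power of $\prod_{k<l}(z_k-z_l)$. Long products of the $e^+$, or of the $e^-$, vanish for weight reasons. So whenever \eqref{npoint} is a representation, the triangular decomposition bounds its poles uniformly on $\YY$.

For $n=2$ there is thus a $\YY$-stable $\C[[x]]$-lattice $\LL$. The coefficients of $Y(a,x)b$ are matrix coefficients of the modules $x^{-m}\LL/x^m\LL$, so $Y(a,x)b\in V((x))$. Taking $M_1$ or $M_2$ trivial gives the vacuum and creation properties. The maps $\Delta$ and $\e$ preserve $Y$ because \eqref{npoint} is a representation.

Next we prove the Jacobi identity. On the module $\LL/x^m\LL$ we have
\[
p_\alpha[g]=\sum_{k=1}^2p_\alpha^{(k)}[g(z_k+s)],\qquad
e_\alpha^\pm[g]=\sum_{\{k,l\}=\{1,2\}}e_\alpha^{\pm(k)}\big[g(z_k+s)\eta_\alpha^{\pm(l)}(z_k-z_l+s)\big].
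\]
Indeed, for a polynomial $P$, the sums of the residues of $P\xi_i'\xi_i^{-1}$ and $Pe_i^\pm$ are elements of $\YY$, whose action is given by \eqref{npoint}. It suffices to let $P(u)$ approximate $g(u-a)$ near $a$ and $0$ near the other poles. It follows that $\eta_\alpha^\pm(w)$ acts on $\LL/x^m\LL$ as the expansion in $x$ of $\eta_\alpha^{\pm(1)}(w-x)\eta_\alpha^{\pm(2)}(w)$.

Insert these expressions in either factor of the two-point formula, and let $m\to\infty$. The result is an expansion of the three-point formula, which is therefore a representation. For matrix coefficients $a,b,v$, let $\Phi(z_1,z_2)$ be the corresponding matrix coefficient of this representation at $z_3=0$. We have shown that
\begin{itemize}
\item $Y(a,x_1)Y(b,x_2)v$ is the expansion of $\Phi(x_1,x_2)$ in $x_2$;
\item $Y(Y(a,x_0)b,x_2)v$ is the expansion of $\Phi(x_2+x_0,x_2)$ in $x_0$.
\end{itemize}
By the symmetry of \eqref{npoint}, $Y(b,x_2)Y(a,x_1)v$ is the expansion of $\Phi(x_1,x_2)$ in $x_1$. The pole bound gives $\Phi\in V[[z_1,z_2]][z_1^{-1},z_2^{-1},(z_1-z_2)^{-1}]$. This proves the Jacobi identity.

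For non-degeneracy, let $A_k$ be the image of $\YY$ in ${\rm End}\,M_k$. We must show that the $\C((x))$-algebra $B$ generated by \eqref{npoint} is $A_1\ot A_2\ot\C((x))$. This algebra contains all partial fraction coefficients of $\xi_i'\xi_i^{-1}$ and $e_i^\pm$. The poles $a+x$ from the first factor differ from the poles $a'\in\C$ from the second. Hence $B$ contains all $p_\alpha^{(k)}[g]$, and so the coefficients of the series $\eta$ and of their inverses. It then contains all $e_\alpha^{\pm(k)}[g]$. These operators generate $A_1\ot A_2$.

Finally, the joint eigenvalues of the $\xi_i(u)$ on $\LL/x\LL$ are those of $\xi_i(u)\ot\xi_i(u)$. By Knight's theorem \cite{Kn}, the same is true for the usual tensor product $M_1\ot M_2$. By highest weight theory, these eigenvalues determine the composition factors. The trivial module occurs in $M\ot M^*$, so $V$ is a vertex Hopf algebra by Proposition \ref{char}.
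\end{proof}

\begin{remark}
Proposition \ref{char} does not extend from characters to the whole coradical. For $\mathfrak g=\mathfrak{sl}_2$ and a two-dimensional simple module $M$, the module $M\ot M$ is simple \cite{CP}. If the coefficients of $M$ commuted in $V$, then $\LL=(M\ot M)[[x]]$ would be stable, and the flip would be a non-scalar endomorphism of the simple module $\LL/x\LL$. So they do not commute.
\end{remark}

\end{document}
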